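\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[On the scaling limit of GRW]{On the scaling limit of the GRW process and the range of validity of the stochastic Trotter formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the GRW collapse process converges in path space to Di\'osi's continuous localization process if and only if the limiting linear equation conserves the mean square norm. This is the case for Schr\"odinger operators which are bounded below, with no regularity assumption on the potential, and for essentially self-adjoint ones which are bounded below by $-C(1+|x|^2)$. The exponent $2$ is optimal: there are essentially self-adjoint Schr\"odinger operators with $|V|\le C(1+|x|)^{2+\varepsilon}$ for which GRW has no scaling limit. The main tool is a stochastic Trotter formula which identifies the limiting error exactly.
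\end{abstract}
\maketitle

\section{Introduction}

In the collapse model of Ghirardi, Rimini and Weber (GRW, \cite{GRW}), every particle is hit at the times of a Poisson process of rate $\mu$. A hit multiplies the wave function by a randomly centered Gaussian of width $1/\sqrt\alpha$. Di\'osi's model replaces the hits by the equation
\begin{equation}\label{diosi}
d\psi_t=-iH\psi_t\,dt+\sqrt\lambda\,\psi_t\,x\cdot d\xi_t-\tfrac\lambda2|x|^2\psi_t\,dt,
\end{equation}
driven by a Wiener process $\xi$ and followed by normalization and a change of measure. The two models damp the density matrix $\rho(x,y)$ at the rates $\mu(1-e^{-\alpha|x-y|^2/4})$ and $\frac\lambda2|x-y|^2$. These agree in the limit
\begin{equation}\label{scaling}
\mu\to\infty,\qquad \mu\alpha=2\lambda,
\end{equation}
and Di\'osi \cite{Diosi} proposed that the processes themselves converge. D\"urr, Hinrichs and Kolb \cite{DHK} (see also \cite{Hinrichs}) deduced this from a stochastic Trotter formula. Their theorem gives convergence of finite-dimensional distributions for one particle and $H=-\frac12\Delta+V$, where $V$ and its first two derivatives are bounded.

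One would like to have convergence of whole trajectories, for every Hamiltonian which defines a Schr\"odinger evolution. We prove convergence of trajectories for any number of particles and for singular and unbounded potentials (Theorem \ref{thm:schr}). This rests on a necessary and sufficient criterion (Theorem \ref{thm:crit}). We also show that the statement for all Hamiltonians is false, even for essentially self-adjoint operators with smooth potentials (Theorem \ref{thm:counter}).

Limits of repeated measurements have been studied by Attal and Pautrat \cite{AP} for bounded coefficients and by Pellegrini \cite{Pel} in finite dimension. Kolokoltsov \cite{Kol} treats infinite-dimensional systems, mainly with bounded coupling operators. Utkin \cite{Utkin} develops Chernoff approximations and leaves unbounded observables for further research. The closest result for unbounded coefficients is that of Bouten and van Handel \cite{BvH}. They prove strong convergence of repeated interactions on a deterministic time grid to a unitary cocycle whose existence is assumed. We do not assume conservativity in our product formula, and we control the sample paths. Weak solutions of equations like \eqref{diosi} are due to Holevo \cite{Holevo}, and the associated minimal semigroup to Davies \cite{Davies}. Sufficient conditions for conservativity in terms of a reference operator are given in \cite{CF,MR,FM,Her}.

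We borrow several ideas. The realization of GRW by Wiener increments is from \cite{DHK}. Exponential test vectors are combined with the Trotter--Kato theorem in \cite{BvH}. The replacement of collapses by random unitary kicks is the well-known imaginary noise trick (see \cite{AB}), and our treatment of quadratic lower bounds follows Faris and Lavine \cite{FL}. The point which makes the criterion necessary is that the master equation has only one trace class solution even when it loses mass. Thus mass which escapes in the limit never returns.

Section 2 contains the results on GRW and reduces the first two to the Trotter formula, which is proved in Section 3. The counterexample is constructed in Section 4. The appendix deals with the master equation.

\section{The scaling limit of GRW}

Let $\Hh$ be a separable Hilbert space, with scalar product linear in the second argument. Let $H$ be self-adjoint, and let $A=(A_1,\dots,A_d)$ be self-adjoint operators with commuting spectral projections. In the collapse models, $A=\sqrt\lambda\,x$. We split the coordinates into blocks, one for each particle, $\R^d=E_1\oplus\dots\oplus E_J$, and mark the $j$-th block by a superscript $(j)$.

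On a probability space $(\Omega,\mathfrak F,\mathbb Q)$ with expectation $\E$, take a $d$-dimensional Wiener process $\xi$ and Poisson processes $\kappa_1,\dots,\kappa_J$ of rate one, all independent. Then
\[
\xi^\mu_t:=\big(\xi^{(j)}_{\kappa_j(\mu t)/\mu}\big)_{j\le J}
\]
is a compound Poisson process with L\'evy measure $\nu_\mu=\mu\sum_j\mathcal N(0,\mu^{-1}I_{E_j})$. It is a martingale with predictable covariation $tI$. Moreover $\xi^\mu\to\xi$ in probability, uniformly on bounded time intervals. Put
\[
K_\mu(z):=\exp\big(z\cdot A-|A^{(j)}|^2/\mu\big),\qquad z\in E_j\setminus\{0\}.
\]
Fix a unit vector $\psi$. Let $\psi^\mu_t$ be the right-continuous process which starts at $\psi$, evolves by $e^{-itH}$ between the jumps of $\xi^\mu$, and is multiplied by $K_\mu(z)$ when $\xi^\mu$ jumps by $z$. For $J=1$ this is the Trotter product of \cite{DHK}.

Each Gaussian average of $K_\mu(z)^2$ is the identity, so $\|\psi^\mu_t\|^2$ is a martingale in the filtration of $\xi^\mu$. Given a time horizon $T$, set
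\[
\phi^\mu_t:=\psi^\mu_t/\|\psi^\mu_t\|,\qquad \mathbb P_\mu:=\|\psi^\mu_T\|^2\,\mathbb Q .
\]
For $A=\sqrt\lambda\,x$, $\alpha=2\lambda/\mu$ and $Y=\mu z/(2\sqrt\lambda)$, completing the square gives
\[
K_\mu(z)^2\,\mathcal N(0,\mu^{-1}I_{E_j})(dz)=(\alpha/\pi)^{\dim E_j/2}\,e^{-\alpha|x^{(j)}-Y|^2}\,dY .
\]
So under $\mathbb P_\mu$ the process $\phi^\mu$ is the GRW process with the scaling \eqref{scaling}. The process $\xi^\mu_t$ is $2\sqrt\lambda/\mu$ times the sum of the collapse centers up to time $t$.

The limiting equation is
\begin{equation}\label{sse}
d\psi_t=(-iH-\tfrac12|A|^2)\psi_t\,dt+A\psi_t\cdot d\xi_t,\qquad\psi_0=\psi .
\end{equation}
Under Condition \ref{cond} of the next section, which serves to define the drift, it has a unique solution, and $\E\|\psi_t\|^2\le1$. If $\|\psi_t\|^2$ is a martingale, the Di\'osi process is $\phi_t:=\psi_t/\|\psi_t\|$ under $\mathbb P:=\|\psi_T\|^2\mathbb Q$.

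\begin{theorem}\label{thm:crit}
Assume Condition \ref{cond}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E\|\psi_t\|^2=1$ for all $t$.
\item[(b)] For every $t$, the laws of $\phi^\mu_t$ on $\Hh$ converge weakly along some sequence $\mu\to\infty$.
\item[(c)] The process $\psi_t$ has continuous paths and $\|\psi_t\|^2$ is a martingale. For every $T$, the law of $(\phi^\mu,\xi^\mu)$ under $\mathbb P_\mu$ converges weakly to the law of $(\phi,\xi)$ under $\mathbb P$ in the Skorokhod space $\mathbb D([0,T];\Hh\times\R^d)$.
\end{enumerate}
If $\E\|\psi_t\|^2<1$ for some $t$, the laws of $\phi^\mu_t$ for this $t$ converge along no sequence $\mu\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:schr}
Let $A=\sqrt\lambda\,x$ and assume one of the following.
\begin{enumerate}
\item[(A)] $\Hh=L^2(O)$ with $O\subset\R^d$ open, and $H+c\ge1$ for some $c$. The domain of the closed form $q$ of $H+c$ is invariant under all $e^{ik\cdot x}$, and
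\begin{equation}\label{sumrule}
q(e^{ik\cdot x}u)+q(e^{-ik\cdot x}u)\le2(1+C|k|^2)\,q(u),\qquad k\in\R^d .
\end{equation}
\item[(B)] $H=-\frac12\Delta+V$, with real $V\in L^2_{\rm loc}(\R^d)$, is essentially self-adjoint on $C_c^\infty(\R^d)$, and on this domain $\la u,Hu\ra\ge-C\int(1+|x|^2)|u|^2$.
\end{enumerate}
Then Condition \ref{cond} holds, and (a)--(c) are true for every unit vector $\psi$.
\end{theorem}

\begin{remark}
For the form $\frac12\|(\nabla-ia)u\|^2+\int V|u|^2$ one has
\[
q(e^{ik\cdot x}u)+q(e^{-ik\cdot x}u)-2q(u)=|k|^2\|u\|^2 .
\]
This identity passes from an invariant form core to the closure. Hence (A) contains the Friedrichs extension of every Schr\"odinger operator which is bounded below on $C_c^\infty(O)$. In particular it allows many-body Coulomb interactions, magnetic fields, hard walls and confining potentials of any growth. Case (B) adds, for instance, constant electric fields and inverted oscillators.
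\end{remark}

\begin{theorem}\label{thm:counter}
Let $d=1$, $A=x$ and $0<\varepsilon<1$. There are a real $V\in C^\infty(\R)$ with $|V(x)|\le C(1+|x|)^{2+\varepsilon}$ and a unit vector $\psi\in C_c^\infty(\R)$ with the following properties. The operator $H=-\frac12\partial_x^2+V$ is essentially self-adjoint on $C_c^\infty(\R)$, Condition \ref{cond} holds, and $\E\|\psi_1\|^2<\varepsilon$. In particular, the laws of $\phi^\mu_1$ converge along no sequence $\mu\to\infty$.
\end{theorem}

Thus the exponent in (B) cannot be raised. We do not decide what happens for logarithmic corrections to it.

The next two proofs use Theorem \ref{thm:trotter} below. Throughout, $\Pi_L$ denotes the projection onto the first $L$ vectors of an orthonormal basis.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Assume (a). Theorem \ref{thm:trotter} gives continuity, the martingale property, and $\|\psi^\mu_T\|^2\to\|\psi_T\|^2$ in $L^1$. Hence $\mathbb P_\mu\to\mathbb P$ in total variation. A nonnegative martingale stays at zero once it gets there, so $\inf_{t\le T}\|\psi_t\|>0$ holds $\mathbb P$-almost surely. By \eqref{uniform}, $(\phi^\mu,\xi^\mu)\to(\phi,\xi)$ uniformly on $[0,T]$ in $\mathbb P$-probability. These two convergences imply (c). Clearly (c) implies (b).

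Now suppose that the laws of $\phi^\mu_t$ converge along a sequence to a probability measure $\Gamma$. It is carried by the unit sphere, and \eqref{product} gives
\[
\int\|\Pi_Lu\|^2\,\Gamma(du)=\lim_\mu\E\|\Pi_L\psi^\mu_t\|^2=\E\|\Pi_L\psi_t\|^2 .
\]
Letting $L\to\infty$ we get $\E\|\psi_t\|^2=1$. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schr}]
We first establish three estimates, then verify Condition \ref{cond}, and finally prove (a).

\textbf{Step 1: A reference form.} We find a closed form $q\ge\|\cdot\|^2$ satisfying \eqref{sumrule}, with dense domain $\mathcal Q$ and operator $N$. We also find bounded real functions $W_R$ such that $H_R:=N-W_R$ tends to $H$ in the strong resolvent sense as $R\to\infty$, and
\begin{equation}\label{growth}
q(e^{-itH_R}u)\le e^{C|t|}q(u),\qquad q(e^{-itH}u)\le e^{C|t|}q(u)\qquad(u\in\mathcal Q).
\end{equation}
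The second inequality follows from the first by lower semicontinuity. In case (A) take $W_R=c$.

In case (B) let $q$ be the closure of $\la u,(H+c+c|x|^2)u\ra$ on $C_c^\infty$, with $c$ so large that $q(u)\ge\|u\|^2+\||x|u\|^2$. For smooth real $\theta$, $u\in C_c^\infty$ and $s\in\R$,
\[
0\le q(e^{is\theta}u)=q(u)+sJ_\theta(u)+\tfrac{s^2}2\|u\nabla\theta\|^2,\qquad J_\theta(u):=\im\int\bar u\,\nabla\theta\cdot\nabla u .
\]
Therefore $J_\theta(u)^2\le2q(u)\|u\nabla\theta\|^2$. The choice $\theta=k\cdot x$ gives \eqref{sumrule}, first on $C_c^\infty$ and then on $\mathcal Q$. By Fourier inversion, multiplication by a function in $C_c^\infty$ is then bounded on $\mathcal Q$.

Choose $W_R$ smooth, equal to $c+c|x|^2$ for $|x|\le R$, constant for $|x|\ge2R$, and with $|\nabla W_R|\le C|x|$. For $u\in C_c^\infty$ we have $H_Ru=Hu$ once $R$ is large, which gives the resolvent convergence. Moreover
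\[
|2\im q(u,W_Ru)|=|J_{W_R}(u)|\le Cq(u),
\]
and the bound extends to $\mathcal Q$. For $u\in\Dom(N)$ and $u_t=e^{-itH_R}u$, the quantity $q(u_t)-\la u_t,W_Ru_t\ra$ is constant. Hence $\frac d{dt}q(u_t)=-2\im q(u_t,W_Ru_t)$. Gronwall's lemma and density give \eqref{growth}.

\textbf{Step 2: A commutator bound.} Let $|k|\le1$, $a_l:=q(e^{ilk\cdot x}u)$ and $\cosh\omega:=1+C|k|^2$, so that $0\le\omega\le\sqrt{2C}|k|$. By \eqref{sumrule}, the numbers $d_l:=a_{l+1}-e^{-\omega}a_l$ satisfy $d_l\le e^\omega d_{l-1}$. If $d_0<0$, then $a_{l+1}\le a_l+d_0$ for all $l\ge0$, contradicting $a_l\ge0$. So $a_1\ge e^{-\omega}a_0$, and by symmetry $a_0\ge e^{-\omega}a_1$. Thus $|q(e^{ik\cdot x}u)-q(u)|\le C|k|q(u)$. By polarization,
\[
|q(u,e^{ik\cdot x}v)-q(e^{-ik\cdot x}u,v)|\le C|k|\,q(u)^{1/2}q(v)^{1/2}.
\]
Since $W_R$ commutes with $e^{ik\cdot x}$, this controls the derivative of $\la e^{-itH_R}u,e^{ik\cdot x}e^{-itH_R}v\ra$ for $u,v\in\Dom(N)$. Using \eqref{growth} and letting $R\to\infty$, we obtain for $u,v\in\mathcal Q$ and $0\le t\le1$
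\begin{equation}\label{comm}
|\la e^{-itH}u,e^{ik\cdot x}e^{-itH}v\ra-\la u,e^{ik\cdot x}v\ra|\le Ct|k|\,q(u)^{1/2}q(v)^{1/2}.
\end{equation}

\textbf{Step 3: Random kicks.} Define $u^\mu_t$ like $\psi^\mu_t$, but with the unitary operator $e^{iz\cdot A}$ in place of $K_\mu(z)$. On average over $z\in E_j$, both operations multiply the kernel of a density matrix by $e^{-\lambda|x^{(j)}-y^{(j)}|^2/2\mu}$. Hence
\begin{equation}\label{same}
\E|u^\mu_t\ra\la u^\mu_t|=\E|\psi^\mu_t\ra\la\psi^\mu_t| .
\end{equation}
By \eqref{sumrule} and the symmetry of the Gaussian, a kick increases the mean of $q$ at most by the factor $1+C/\mu$. Together with \eqref{growth} this gives, uniformly in $\mu$,
\begin{equation}\label{lyap}
\E\,q(u^\mu_t)\le e^{Ct}q(\psi).
\end{equation}
The same bound holds with $-H$ in place of $H$.

\textbf{Step 4: Condition \ref{cond}.} We use the notation of Section 3. In case (A), let $u\in\mathcal Q$ and $g\in C_c^\infty(\R^d)$. The vectors $\int g(k)e^{ik\cdot x}u\,dk$ lie in $\mathcal Q\cap\V$ and approximate $u$. So (I) holds.

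In case (B), the space $\Dom(H)\cap\V\supset C_c^\infty$ is dense. For $f\in\mathcal Q$, the vector $e^{tF_\mu}f$ is the mean of the kicked process with Hamiltonian $-H$ and initial value $f$. By \eqref{lyap} and convexity, for large $\beta$ the vectors $v_\mu=(\beta-F_\mu)^{-1}f\in\Dom(H)$ are bounded in $\mathcal Q$, hence in $\V$. If $u$ is as in (II), testing with $v_\mu$ gives
\[
0=\la f,u\ra+\la(B-B_\mu)^{1/2}v_\mu,(B-B_\mu)^{1/2}u\ra\longrightarrow\la f,u\ra .
\]
So $u=0$, and (II) holds.

\textbf{Step 5: Conservation of the norm.} The map $\psi\mapsto\psi_t$ is a linear contraction into $L^2(\Omega;\Hh)$, so we may assume $\psi\in\mathcal Q$. For two rates $\mu,\mu'$ put
\[
\eta_s:=\xi^\mu_s-\xi^{\mu'}_s,\qquad g(s):=\la u^\mu_s,e^{i\eta_s\cdot A}u^{\mu'}_s\ra .
\]
Then $g(0)=1$, and $g$ does not change at the jumps. Between the jumps we apply \eqref{comm} on short intervals. For small $\epsilon$, on the event $\Omega_\epsilon=\{\sup_{s\le t}|\eta_s|\le\epsilon\}$, this gives
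\[
|g(t)-1|\le C\epsilon\int_0^tq(u^\mu_s)^{1/2}q(u^{\mu'}_s)^{1/2}ds .
\]
By \eqref{lyap},
\[
\E\|u^\mu_t-e^{i\eta_t\cdot A}u^{\mu'}_t\|^2\le C_{t,\psi}\,\epsilon+4\,\mathbb Q(\Omega_\epsilon^c).
\]
Fix $\mu'$ so large that $\limsup_\mu\mathbb Q(\Omega^c_\epsilon)\le\epsilon$. As $\mu\to\infty$, the vector $e^{i\eta_t\cdot A}u^{\mu'}_t$ converges in $L^2(\Omega;\Hh)$. Since $\epsilon$ is arbitrary, $u^\mu_t$ is Cauchy in this space. Its limit $u_t$ has norm one. By \eqref{same} and \eqref{product}, $\E\|\Pi_L\psi_t\|^2=\E\|\Pi_Lu_t\|^2$, and $L\to\infty$ yields (a).
\end{proof}

\section{Stochastic Trotter formula}

We return to general $H$ and $A$. Put $B:=\frac12|A|^2$, $\V:=\Dom(B^{1/2})$ and
\[
B_\mu:=\int(1-K_\mu(z))\,\nu_\mu(dz)=\mu\sum_j\big(1-e^{-|A^{(j)}|^2/2\mu}\big),\qquad F_\mu:=iH-B_\mu .
\]
The bounded operators $B_\mu\ge0$ increase to $B$.

\begin{condition}\label{cond}
At least one of the following holds.
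\begin{enumerate}
\item[(I)] $H$ is bounded below and $\mathcal D:=\Dom(|H|^{1/2})\cap\V$ is dense in $\Hh$.
\item[(II)] $\mathcal D:=\Dom(H)\cap\V$ is dense in $\Hh$, and for some $\beta>0$ the only $u\in\V$ with
\[
\la(\beta-iH)v,u\ra+\la B^{1/2}v,B^{1/2}u\ra=0\quad\text{for all }v\in\mathcal D
\]
is $u=0$.
\end{enumerate}
\end{condition}

Part (II) holds if $-iH+B$ is essentially m-accretive on $\Dom(H)\cap\Dom(B)$. It therefore follows from the hypothesis used for uniqueness in the appendix of \cite{DHK}. The next lemma, proved at the end of the section, defines the adjoint of the drift.

\begin{lemma}\label{lem:drift}
Under Condition \ref{cond}, the operators $F_\mu$ converge in the strong resolvent sense to the generator $F$ of a contraction semigroup. It extends $iH-B$ from $\Dom(H)\cap\Dom(B)$, we have $\Dom(F)\subset\V$, and
\begin{equation}\label{energy}
2\re\la v,Fv\ra=-\|Av\|^2,\qquad v\in\Dom(F).
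\end{equation}
For each $v\in\Dom(F)$ there are $v_\mu\in\Dom(H)$ with
\begin{equation}\label{approx}
v_\mu\to v,\qquad F_\mu v_\mu\to Fv,\qquad\int\|(K_\mu(z)-1)v_\mu-z\cdot Av\|^2\,\nu_\mu(dz)\to0 .
\end{equation}
\end{lemma}

Let $(\mathfrak F_t)$ be the completed filtration of $\xi$. A \emph{solution} of \eqref{sse} is a predictable process with $\E\|\psi_t\|^2$ locally bounded such that, for all $v\in\Dom(F)$ and $t\ge0$, almost surely
\begin{equation}\label{weak}
\la v,\psi_t\ra=\la v,\psi\ra+\int_0^t\la Fv,\psi_s\ra\,ds+\int_0^t\la Av,\psi_s\ra\cdot d\xi_s .
\end{equation}
By \eqref{energy}, $A$ is $F$-bounded with relative bound zero. So it suffices to test on a core of $F$. If $\Dom(H)\cap\Dom(B)$ is a core, this is the weak solution of \cite{Holevo,DHK}.

\begin{theorem}\label{thm:trotter}
Assume Condition \ref{cond} and $\|\psi\|=1$. Then \eqref{sse} has exactly one solution, and for all $t\ge0$ and $v\in\Hh$
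\begin{equation}\label{product}
\lim_{\mu\to\infty}\E|\la v,\psi^\mu_t-\psi_t\ra|^2=0,\qquad\lim_{\mu\to\infty}\E\|\psi^\mu_t-\psi_t\|^2=1-\E\|\psi_t\|^2 .
\end{equation}
If $\E\|\psi_t\|^2=1$ for all $t$, then $\psi_t$ has a continuous version, $\|\psi_t\|^2$ is a martingale, and for every $T$
\begin{equation}\label{uniform}
\sup_{t\le T}\|\psi^\mu_t-\psi_t\|\to0\quad\text{in probability}.
\end{equation}
\end{theorem}

\begin{remark}
Condition \ref{cond} cannot simply be omitted. In $\ell^2(\mathbb N_0)$ put $w_j=2^{j^2}$ and, for $j\ge1$,
\[
Ae_j=w_{j+1}^{1/2}e_j,\qquad H_0e_j=(-1)^jw_je_j,\qquad Ge_j=e_j .
\]
Set $Ae_0=H_0e_0=0$ and $Ge_0=e_0+\sum_{j\ge1}w_j^{-1/2}e_j$. Since $G$ is boundedly invertible, $H=G^*H_0G$ is self-adjoint. With $c_j=1+\la e_j,B_\mu e_j\ra$, solving the resolvent equation gives
\[
\la e_0,(1+iH+B_\mu)^{-1}e_0\ra^{-1}=1+i\sum_{j\ge1}\frac{(-1)^jc_j}{c_j+i(-1)^jw_j}.
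\]
For $\mu=(w_nw_{n+1})^{1/2}$ we have $w_j/c_j\le C2^{-j}$ when $j\le n$, and $\sum_{j>n}c_j/w_j\to0$. So the series equals $\sum_{j\le n}(-1)^j$ plus a term which converges as $n\to\infty$. Hence the Laplace transform of $\la e_0,\E\psi^\mu_t\ra$, for $\psi=e_0$, has no limit. The Trotter products therefore do not even converge weakly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:trotter}]
\textbf{Step 1: An approximate equation.} Let $\tilde{\mathsf n}$ be the compensated jump measure of $\xi^\mu$. For $w\in\Dom(H)$,
\[
\la w,\psi^\mu_t\ra=\la w,\psi\ra+\int_0^t\la F_\mu w,\psi^\mu_s\ra\,ds+\int_0^t\!\!\int\la(K_\mu(z)-1)w,\psi^\mu_{s-}\ra\,\tilde{\mathsf n}(ds,dz).
\]
Take $w=v_\mu$ from \eqref{approx}. The martingale $\|\psi^\mu_t\|^2$ has mean one. So the It\^o isometry and Doob's inequalities give
\begin{equation}\label{almost}
\la v,\psi^\mu_t\ra=\la v,\psi\ra+\int_0^t\la Fv,\psi^\mu_s\ra\,ds+\int_0^t\la Av,\psi^\mu_{s-}\ra\cdot d\xi^\mu_s+r^\mu_t,
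\end{equation}
where $\sup_{t\le T}\E|r^\mu_t|^2\to0$, and $\sup_{t\le T}|r^\mu_t|\to0$ in probability.

\textbf{Step 2: Existence, uniqueness and weak convergence.} For a compactly supported step function $f:[0,\infty)\to\R^d$ consider the martingales
\begin{align*}
\mathcal E_t&=\exp\Big(i\int_0^tf\cdot d\xi+\frac12\int_0^t|f|^2ds\Big),\\
\mathcal E^\mu_t&=\exp\Big(i\int_0^tf\cdot d\xi^\mu-\int_0^t\!\!\int(e^{if(s)\cdot z}-1)\,\nu_\mu(dz)\,ds\Big).
\end{align*}
They are uniformly bounded, and $\sup_t|\mathcal E^\mu_t-\mathcal E_t|\to0$ in probability. As $f$ varies, the $\mathcal E_\infty$ are total in $L^2(\mathfrak F_\infty)$.

Put $m^\mu_t=\E[\mathcal E^\mu_t\psi^\mu_t]$. Multiply \eqref{almost} by $\mathcal E^\mu_t$, take expectations, and use $\int z(e^{ik\cdot z}-1)\nu_\mu(dz)\to ik$. We find that $m^\mu$ satisfies, up to an error tending to zero,
\begin{equation}\label{mean}
\la v,m_t\ra=\la v,\psi\ra+\int_0^t\la(F-if(s)\cdot A)v,m_s\ra\,ds,\qquad v\in\Dom(F).
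\end{equation}
This equation has at most one locally bounded solution. Indeed, $-ik\cdot A$ is dissipative with $F$-bound zero, so $F-ik\cdot A$ generates a contraction semigroup \cite[III.2.7]{EN}. On an interval where $f=k$, the function $s\mapsto\la e^{(t-s)(F-ik\cdot A)}v,m_s\ra$ is constant.

Along a subsequence on which $m^\mu$ converges weak-$*$ in $L^\infty(0,T;\Hh)$, the right side of \eqref{mean} converges for every $t$. So $m^\mu_t$ converges weakly for every $t$, to a solution. By uniqueness the whole family converges.

It follows that $\E[\mathcal E_\infty\psi^\mu_t]=m^\mu_t+o(1)\rightharpoonup m_t$. Hence $\E[\psi^\mu_t\mid\mathfrak F_\infty]$ converges weakly in $L^2(\Omega;\Hh)$ to some $\psi_t$, with $\E\|\psi_t\|^2\le1$ and $\E[\mathcal E_\infty\psi_t]=m_t$. As $m_t$ depends only on $f|_{[0,t]}$, the vector $\psi_t$ is $\mathfrak F_t$-measurable. The map $t\mapsto\psi_t\in L^2(\Omega;\Hh)$ is weakly continuous, hence measurable, so there is a predictable version. Finally, \eqref{weak} tested against $\mathcal E_\infty$ is exactly \eqref{mean}. By totality, $\psi_t$ is a solution and there is no other.

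\textbf{Step 3: Second moments.} By It\^o's product rule, $\rho_t:=\E|\psi_t\ra\la\psi_t|$ solves the master equation
\begin{equation}\label{master}
\la v,\rho_tw\ra=\la v,\rho_0w\ra+\int_0^t\Big(\la Fv,\rho_sw\ra+\la v,\rho_sFw\ra+\sum_l\la A_lv,\rho_sA_lw\ra\Big)ds
\end{equation}
for $v,w\in\Dom(F)$. Since $\xi^\mu$ has predictable covariation $tI$, the same computation applies to \eqref{almost}. It shows that $\rho^\mu_t:=\E|\psi^\mu_t\ra\la\psi^\mu_t|$ solves \eqref{master} up to an error tending to zero.

Repeat the compactness argument of Step 2 in the space of Hilbert--Schmidt operators. Every weak limit point of $\rho^\mu$ is a positive solution of \eqref{master} with trace at most one. By Lemma \ref{lem:master} in the appendix, it equals $\rho$. So $\E|\la v,\psi^\mu_t\ra|^2\to\E|\la v,\psi_t\ra|^2$. Expanding the squares and using the weak convergence from Step 2, we get both limits in \eqref{product}.

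From now on assume that $\E\|\psi_t\|^2=1$ for all $t$.

\textbf{Step 4: Uniform convergence of the norms.} By \eqref{product}, $\|\psi^\mu_t\|^2\to\|\psi_t\|^2$ in $L^1$ for each $t$. Let $M_t$ be the continuous martingale $\E[\|\psi_T\|^2\mid\mathfrak F_t]$. Approximate $M_T$ in $L^1$ by a linear combination $Z_T$ of variables $\mathcal E_T$. Let $Z_t$ and $Z^\mu_t$ be the corresponding combinations of the $\mathcal E_t$ and $\mathcal E^\mu_t$. Doob's weak-type inequality applies to $\|\psi^\mu_t\|^2-Z^\mu_t$ and to $M_t-Z_t$, each in its own filtration. Since $Z^\mu\to Z$ uniformly in probability and boundedly, we conclude that
\begin{equation}\label{norms}
\sup_{t\le T}\big|\,\|\psi^\mu_t\|^2-M_t\big|\to0\quad\text{in probability}.
\end{equation}
In particular $M_t=\|\psi_t\|^2$ almost surely for each fixed $t$. So $M$ is a continuous martingale on $[0,\infty)$ which does not depend on $T$.

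\textbf{Step 5: Continuity.} Choose the orthonormal basis in $\Dom(F)$. By \eqref{weak}, the coordinates of $\psi_t$ have continuous versions. The sum of their squared moduli is at most $M_t$ for rational $t$, hence for all $t$. This gives a weakly continuous version of $\psi_t$ for which the gap $\gamma_t:=M_t-\|\psi_t\|^2$ is nonnegative and upper semicontinuous.

Let $\tau:=T\wedge\inf\{t:\gamma_t\ge\epsilon\}$. If $\gamma$ reaches $\epsilon$ in $[0,T]$, then $\gamma_\tau\ge\epsilon$. By optional stopping, $r\mapsto\E|\psi_{\tau+r}\ra\la\psi_{\tau+r}|$ solves \eqref{master} and has trace at most one. Lemma \ref{lem:master} therefore gives $\E\|\psi_{\tau+r}\|^2\le\E\|\psi_\tau\|^2$. Since $\gamma_t=0$ for almost every $(t,\omega)$,
\[
\E\|\psi_\tau\|^2\ge\int_0^1\E\|\psi_{\tau+r}\|^2dr=\int_0^1\E M_{\tau+r}\,dr=\E M_\tau .
\]
So $\gamma_\tau=0$ almost surely, and $\gamma$ vanishes identically. A weakly continuous path with continuous norm is continuous.

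\textbf{Step 6: Uniform convergence.} Compare \eqref{almost} with \eqref{weak}. The time integrals converge uniformly in probability by \eqref{product}.

For the stochastic integrals, put $Y^\mu_s=\la Av,\psi^\mu_s\ra$ and $Y_s=\la Av,\psi_s\ra$. Then $Y^\mu_s\to Y_s$ boundedly in $L^2(\Omega)$. Also $Y$ is $L^2$-continuous, because $\psi_t$ is continuous and has constant second moment. Freeze the integrands at the left endpoints $[s]$ of a partition. By Doob's inequality, the mean square of the maximal error is at most
\[
4\int_0^T\E|Y^\mu_s-Y^\mu_{[s]}|^2ds\longrightarrow4\int_0^T\E|Y_s-Y_{[s]}|^2ds .
\]
The right side is small for a fine partition, and it also bounds the error for $Y$. The resulting Riemann sums converge uniformly in probability, since $\xi^\mu$ does.

Hence $\Pi_L\psi^\mu_t\to\Pi_L\psi_t$ uniformly on $[0,T]$ in probability. By \eqref{norms}, also $\|(1-\Pi_L)\psi^\mu_t\|\to\|(1-\Pi_L)\psi_t\|$ in this sense. By Dini's theorem, the last quantity tends to zero uniformly on $[0,T]$ as $L\to\infty$. This proves \eqref{uniform}.
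\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
In case (I) take $\beta=1$. Write $\|w\|_\mu^2=\beta\|w\|^2+\|B_\mu^{1/2}w\|^2$, and define $\|w\|_\V$ in the same way with $B$. For $f\in\Hh$ and $u_\mu=(\beta-F_\mu)^{-1}f$ we have $\|u_\mu\|_\mu^2=\re\la u_\mu,f\ra$. So every sequence $\mu\to\infty$ has a subsequence along which
\begin{equation}\label{sub}
u_\mu\rightharpoonup u\in\V,\qquad B_\mu^{1/2}u_\mu\rightharpoonup B^{1/2}u .
\end{equation}
We claim that the whole family converges strongly.

In case (I), $\la u_\mu,Hu_\mu\ra=-\im\la u_\mu,f\ra$ is bounded. Hence $u\in\mathcal D$ and
\begin{equation}\label{limit}
\beta\la v,u\ra-i\la Hv,u\ra+\la B^{1/2}v,B^{1/2}u\ra=\la v,f\ra,\qquad v\in\mathcal D,
\end{equation}
with the second term read as a form. Taking $v=u$ gives $\|u\|_\V^2=\re\la u,f\ra=\lim\|u_\mu\|^2_\mu$, so the convergence is strong. Testing the difference of two limit points against itself shows that they coincide.

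In case (II), \eqref{limit} is immediate. By the Hahn--Banach theorem, $(\beta-iH+B)\mathcal D$ is dense in $\V^*$. Choose $v\in\mathcal D$ such that $g=(\beta-iH+B)v-f$ has $\|g\|_{\V^*}\le\epsilon$. Along a subsequence as in \eqref{sub},
\[
\|v-u_\mu\|_\mu^2=\re\la v-u_\mu,(\beta-F_\mu)v-f\ra\to\re\la v-u,g\ra\le\epsilon\|v-u\|_\V\le\epsilon\liminf\|v-u_\mu\|_\mu .
\]
Thus $\limsup\|v-u_\mu\|_\mu\le\epsilon$ for the whole family. So $(u_\mu,B_\mu^{1/2}u_\mu)$ is Cauchy, and the claim is proved.

Write $u=\mathcal Rf$. In both cases $\|\mathcal Rf\|_\V^2=\re\la\mathcal Rf,f\ra$. If $f$ is orthogonal to the range of $\mathcal R$, then $\mathcal Rf=0$, and $f=0$ by \eqref{limit}. By the Trotter--Kato theorem \cite[III.4.9]{EN}, a strong limit with dense range of resolvents of contraction generators is the resolvent of such a generator. So $\mathcal R=(\beta-F)^{-1}$, and the last identity is \eqref{energy}. For $v\in\Dom(H)\cap\Dom(B)$ we have $F_\mu v\to(iH-B)v$, so $F$ extends $iH-B$.

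For $v=\mathcal Rf$ take $v_\mu=u_\mu$. The first two limits in \eqref{approx} are clear. Gaussian integration gives
\[
\int(K_\mu-1)^2d\nu_\mu=2B_\mu,\qquad A^\mu:=\int z(K_\mu-1)\,d\nu_\mu=\big(A^{(j)}e^{-|A^{(j)}|^2/2\mu}\big)_j .
\]
Since $|A^\mu|^2\le2B_\mu$, the vectors $A^\mu v_\mu$ are bounded, and they converge weakly to $Av$. The integral in \eqref{approx} equals
\[
2\|B_\mu^{1/2}v_\mu\|^2+\|Av\|^2-2\re\la A^\mu v_\mu,Av\ra,
\]
which tends to zero.
\end{proof}

\section{A potential without scaling limit}

We prove Theorem \ref{thm:counter}. Fix $0<\delta\le\min(\varepsilon/2,1/60)$, and for $x\ge1$ put
\[
b=x^{1+\delta},\qquad S=\frac{x^{2+\delta}}{2+\delta},\qquad W=-x^\delta\sin2S,\qquad V=-\tfrac12b^2+W .
\]
Extend $V$ smoothly so that it vanishes for $x\le0$. The term $-\frac12b^2$ drives a particle to infinity in finite time. The oscillation $W$, of von Neumann--Wigner type \cite{vNW}, reflects it coherently. That reflection can restore self-adjointness is a classical observation \cite{RR}. We show that the noise destroys this reflection.

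\textbf{Step 1: Essential self-adjointness.} Let $r(x)=\exp\int_1^xs^{-1}\cos^2S(s)\,ds$, which is comparable to $x^{1/2}$, and let $u_0=b^{-1/2}r\cos S$. With $\kappa=1/(xb)$, differentiation gives
\[
u_0''=\Big[b^2\big(-1-2\kappa\sin2S+\kappa^2\cos^4S\big)+b\kappa'\cos^2S+b^{1/2}(b^{-1/2})''\Big]u_0=\big(2V+O(x^{-2})\big)u_0 .
\]
As $u_0^2$ is comparable to $x^{-\delta}\cos^2S$, we have $u_0\notin L^2(1,\infty)$. So a bounded perturbation of $V$, and hence $V$ itself, is in the limit point case at $+\infty$. The same is true at $-\infty$. By Weyl's criterion \cite[Theorem X.7]{RS}, $H$ is essentially self-adjoint on $C_c^\infty$.

\textbf{Step 2: Condition \ref{cond}.} Let $u\in L^2$ be orthogonal to $(1-iH+B)C_c^\infty$. Then $u$ is smooth and $\frac12u''=Vu-i(1+B)u$. Multiply by $\chi^2\bar u$ and integrate, where $\chi$ is a cutoff equal to $1$ on $[-M,M]$, supported in $[-2M,2M]$, with $|\chi'|\le2/M$. For $M\ge1$ the real part gives $\|\chi u'\|\le CM^{1+\delta}$. The imaginary part then gives
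\[
I(M):=\int_{|x|\le M}(1+B)|u|^2\le CM^\delta\|u\|_{L^2(M\le|x|\le2M)} .
\]
Thus $I(M)\le CM^\delta$. Inserting this on the right, $I(M)\le CM^{\delta-1}I(2M)^{1/2}\to0$. So $u=0$. Consequently (II) holds, and $C_c^\infty$ is a core for $F$.

\textbf{Step 3: An escaping wave packet.} Let $0\le t\le1$, and let $R$ be large. Constants will not depend on $R$ or $t$. The backward flow of $b$ is $\Phi_t(x)=x(1+\delta tx^\delta)^{-1/\delta}$. With primes denoting $x$-derivatives, it satisfies
\[
\partial_t\Phi_t=-b\Phi_t',\qquad\Phi_t'=\frac{b(\Phi_t)}{b}=(1+\delta tx^\delta)^{-1-1/\delta},\qquad|\partial_x^l\Phi'_t|\le C_lx^{-l}\Phi_t' .
\]
Fix a unit vector $a_*\in C_c^\infty(1,2)$ and put
\[
a_t=(\Phi_t'/R)^{1/2}\,a_*(\Phi_t/R),\qquad\Lambda=b\partial_x+\tfrac12b',\qquad\omega=(R^\delta x^{-1-\delta})^{1/2}\,1_{x\ge R}.
\]
Then $(\partial_t+\Lambda)a=0$, $|\partial_x^la_t|\le Cx^{-l}\omega$ for $l\le2$, and $\|\omega\|^2=1/\delta$. Since $\Phi_1<\delta^{-1/\delta}$, we have $a_1=0$ for large $R$. All functions below are taken to be zero for $x<R$.

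The noise produces the phase $\theta_t(x)=\int_0^t\Phi_{t-s}(x)\,d\xi_s$. It is smooth in $x$, as integration by parts in $s$ shows. With $k_t=\theta_t'$ we have $d\theta=x\,d\xi-bk\,dt$. The variables $k_t(x)$ and their derivatives are centered Gaussian, so for every finite $p$
\begin{equation}\label{kbounds}
\|k_t(x)\|_{L^p(\Omega)}\le C_px^{-\delta/2},\qquad\|\partial_x^lk_t(x)\|_{L^p(\Omega)}\le C_px^{-l}\quad(l=1,2).
\end{equation}
If $w$ is adapted, smooth in $x$ and $C^1$ in $t$, It\^o's formula shows that $v=e^{i\theta+ijS}w$ satisfies, pointwise in $x$,
\begin{equation}\label{residual}
dv=(-iH-B)v\,dt+ixv\,d\xi+f\,dt .
\end{equation}
Here $f=e^{i\theta+ijS}(L_jw+iWw)$, where
\[
L_j=\partial_t+j\Lambda+i(j-1)bk+\tfrac i2(j^2-1)b^2+P,\qquad P=\tfrac i2(-i\partial_x+k)^2 .
\]
For the main term $j=1$, $w=a$, the contribution $iWe^{iS}a=\frac12x^\delta a\,(e^{-iS}-e^{3iS})$ is too large. We cancel it with two correctors. Put
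\[
\gamma=x^{3/5},\qquad\Theta_{s,t}=2b\int_s^tk_r\,dr,\qquad y=\frac{x^\delta a}{8ib^2},\qquad z_t=-\frac{x^\delta}2\int_0^te^{-\gamma(t-s)+i\Theta_{s,t}}a_s\,ds .
\]
Then $(\partial_t-2ibk+\gamma)z=-\frac12x^\delta a$. Therefore
\[
v:=e^{i\theta}\big(e^{iS}a+e^{-iS}z+e^{3iS}y\big)
\]
satisfies \eqref{residual} with
\begin{equation}\label{f}
e^{-i\theta}f=e^{iS}Pa+e^{-iS}(-\gamma-\Lambda+P+iW)z+e^{3iS}(\partial_t+3\Lambda+2ibk+P+iW)y .
\end{equation}

\textbf{Step 4: The residual is small.} We claim that
\begin{equation}\label{claim}
\|f_t(x)\|_{L^2(\Omega)}\le Cx^{-\delta}\omega(x).
\end{equation}
By \eqref{kbounds}, the first term in \eqref{f} obeys this bound, and the third is at most $Cx^{-1}\omega$ in $L^2(\Omega)$.

Next, $\|\partial_x^l\Theta_{s,t}\|_{L^p(\Omega)}\le C_px^{1+\delta-l}(t-s)$ for $l=1,2$. In the integral defining $z$, each factor $t-s$ contributes $1/\gamma$. Hence
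\[
\|\partial_x^lz_t\|_{L^p(\Omega)}\le C_px^{(l+1)(\delta-3/5)}\omega,\qquad l=0,1,2 .
\]
It follows that $(-\Lambda+P+iW)z$ is at most $Cx^{3\delta-1/5}\omega$ in $L^2(\Omega)$.

It remains to estimate $\gamma z$, and here the noise is essential. For $s<s'$ let $\ell=\min(s'-s,x^{-\delta})$. We have $\Phi'_r\ge c>0$ for $r\le x^{-\delta}$. Keeping only the noise from the interval $[s'-\ell,s']$, we obtain
\[
\operatorname{Var}\Theta_{s,s'}\ge4b^2\int_{s'-\ell}^{s'}\Big(\int_u^{s'}\Phi'_{r-u}\,dr\Big)^2du\ge cb^2\ell^3 .
\]
Since $\Theta_{s,s'}$ is Gaussian, $|\E e^{i\Theta_{s,s'}}|\le e^{-cb^2\ell^3/2}$. The integral of this bound over $s'-s\in[0,1]$ is at most $Cx^{-2/3}$. Therefore
\[
\E|\gamma z_t|^2\le C\gamma^2x^{2\delta}\omega^2\iint_{0<s<s'<t}e^{-\gamma(t-s')}|\E e^{i\Theta_{s,s'}}|\,ds\,ds'\le Cx^{2\delta-1/15}\omega^2 .
\]
As $\delta\le1/60$, this proves \eqref{claim}.

\textbf{Step 5: Loss of mass.} In $L^2(\Omega\times\R)$ we now have $\|v_t\|\le C$ and $\|f_t\|\le CR^{-\delta}$. Since $a_1=0$, also $\|v_1\|\le CR^{-\delta}$. The initial value $v_0\in C_c^\infty$ is deterministic, and $\|v_0\|\to1$ as $R\to\infty$.

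Test \eqref{residual} against the core $C_c^\infty$ and apply It\^o's product rule. The factor $i$ in the noise drops out. So $\sigma_t=\E|v_t\ra\la v_t|$ solves \eqref{master} with the source
\[
g_t=\E\big(|f_t\ra\la v_t|+|v_t\ra\la f_t|\big),
\]
whose trace norm is at most $CR^{-\delta}$. For $\psi=v_0/\|v_0\|$, Lemma \ref{lem:master} gives
\[
\|v_0\|^2\,\E\|\psi_1\|^2=\|\mathcal S_1\sigma_0\|_1\le\|\sigma_1\|_1+\int_0^1\|g_t\|_1\,dt\le CR^{-\delta}.
\]
Taking $R$ large and applying Theorem \ref{thm:crit} completes the proof. \qed

\section*{Appendix: Uniqueness for the master equation}

We assume Condition \ref{cond}. By a solution of \eqref{master} we mean a weakly measurable family of self-adjoint operators which satisfies it and is bounded in the trace norm $\|\cdot\|_1$. A source is a weakly measurable self-adjoint family $g$ with $\int\|g_s\|_1ds<\infty$. It adds $\int_0^t\la v,g_sw\ra\,ds$ to the right side of \eqref{master}.

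\begin{lemma}\label{lem:master}
There are linear trace norm contractions $\mathcal S_t$ on the self-adjoint trace class operators, with $\mathcal S_t|\psi\ra\la\psi|=\E|\psi_t\ra\la\psi_t|$, such that every solution on $[0,T]$ with source $g$ is given by
\[
\sigma_t=\mathcal S_t\sigma_0+\int_0^t\mathcal S_{t-s}\,g_s\,ds .
\]
\end{lemma}

\begin{proof}
First let $\sigma$ be a solution on $[0,\infty)$ with $\sigma_0=0$ and $g=0$. For $\beta>0$, the operator $X=\int_0^\infty e^{-\beta t}\sigma_t\,dt$ is compact and self-adjoint. For $v\in\Dom(F)$ and $v_r=e^{rF}v$, the Laplace transform of \eqref{master} gives
\[
\frac d{dr}\big(e^{-\beta r}\la v_r,Xv_r\ra\big)=-e^{-\beta r}\sum_l\la A_lv_r,XA_lv_r\ra .
\]
By \eqref{energy}, $\frac d{dr}\|v_r\|^2=-\|Av_r\|^2$. Hence
\[
|\la v,Xv\ra|\le\|X\|\int_0^\infty e^{-\beta r}\|Av_r\|^2dr=\|X\|\Big(\|v\|^2-\beta\int_0^\infty e^{-\beta r}\|v_r\|^2dr\Big).
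\]
The inequality between the outer terms extends by continuity to all $v\in\Hh$. Since $X$ is compact, it has a unit eigenvector with eigenvalue $\pm\|X\|$. For this vector the bracket is less than one, so $X=0$. This holds for every $\beta$, and $\sigma$ is weakly continuous, so $\sigma=0$.

Step 2 of the proof of Theorem \ref{thm:trotter}, which does not use the present lemma, and It\^o's rule give a solution for each initial value $|\psi\ra\la\psi|$. It is positive with trace at most $\|\psi\|^2$. The spectral decomposition then gives a solution $\mathcal S_t\sigma_0$ for every self-adjoint trace class $\sigma_0$, with $\|\mathcal S_t\sigma_0\|_1\le\|\sigma_0\|_1$. The maps $\mathcal S_t$ are linear by the uniqueness just proved.

By Fubini's theorem, the stated formula solves the equation with source. The difference of two such solutions on $[0,T]$ solves the homogeneous equation with initial value zero. It extends to $[0,\infty)$ by means of $\mathcal S_{t-T}$, and therefore vanishes.
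\end{proof}

\end{document}
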